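\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hH}{\hat{\mathbb{H}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\UT}{\mathcal{H}^{\mathrm{UT}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
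\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{The upper tail field of the KPZ fixed point:\\ general initial conditions and convergence in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditioned on a large height at one point, the narrow-wedge KPZ fixed point has a local limit called the upper tail field. Liu and Zhang proved this for finite-dimensional distributions, and conjectured that other initial conditions give the same limit. We prove the conjecture for every deterministic initial condition for which the KPZ fixed point is finite near the conditioned point. The convergence holds in total variation, on growing space-time windows, and at an explicit rate which is sharp up to a logarithm for general initial conditions. We also identify the upper tail field, at negative as well as positive times, as an exponential tilt of the KPZ fixed point started from a Brownian motion with drift.
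\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

The KPZ fixed point \cite{MQR21} is the scaling limit of height functions in the Kardar--Parisi--Zhang universality class. In terms of the directed landscape $\cL$ of \cite{DOV22}, the KPZ fixed point with initial condition $f$ is (see \cite{NQR20})
\begin{equation}
\rH(x,t)=\sup_{y\in\R}\{f(y)+\cL(y,0;x,t)\}.
\end{equation}
The narrow wedge is the case where $f(0)=0$ and $f=-\infty$ elsewhere. We study $\rH$ near the point $(0,1)$, given that $\rH(0,1)$ reaches a high level $L$.

Before the high point, the conditional fluctuations are described by Brownian bridges \cite{LW24}. After it, they are of Tracy--Widom type \cite{NZ22}. Liu and Zhang \cite{LZ25} found the transition between the two regimes. Their Theorem 1.1 states that, for the narrow wedge, the finite-dimensional distributions of
\[
\sqrt L\left(\rH(\alpha L^{-1},1+\tau L^{-3/2})-L\right),\qquad(\alpha,\tau)\in\R^2,
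\]
converge to those of a field $\UT$ given $\rH(0,1)\ge L$, and to those of $\UT_0=\UT-\UT(0,0)$ given $\rH(0,1)=L$. The \emph{upper tail field} $\UT$ is defined there through series of contour integrals. In Conjecture 1.11 they predict the same limit for all initial conditions that grow sufficiently more slowly than $y^2$.

Later work has treated the conditioned geodesic near its endpoints \cite{LMT25} and the edge of the region affected by the conditioning \cite{LLY26}, both for the narrow wedge, as well as conditioned exponential last passage percolation \cite{BT26,DS26}. Multi-time formulas are now available for compactly supported initial conditions \cite{LL25}. On the probabilistic side, Ganguly and Hegde \cite{GH22} obtained the tent shape of the conditioned narrow-wedge profile, and one-point tail bounds for general initial conditions. Ganguly, Hegde and Zhang \cite{GHZ23} used Brownian comparison and coalescence under the tent to prove that the conditioned geodesic converges to a Brownian bridge. To our knowledge, the conjecture has remained open, and even for the narrow wedge neither tightness of the space-time field nor a rate of convergence was known.

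\subsection{Main results}

We assume that $f:\R\to[-\infty,\infty)$ is upper semicontinuous, is not identically $-\infty$, and satisfies
\begin{equation}\label{eq:growth}
\limsup_{|y|\to\infty}f(y)/y^2<1.
\end{equation}
We call $f$ \emph{centered} if $f(y)\le f(0)+(1-c_0)y^2$ for some $c_0>0$ and all $y$. The narrow-wedge and flat initial conditions are centered. Put
\[
\epsilon_L=L^{-3/4}\sqrt{\log L}\quad\text{if $f$ is centered},\qquad \epsilon_L=L^{-1/2}\quad\text{otherwise}.
\]
As in \cite{LZ25}, we allow the conditioned point and level to be shifted by constants $\hat\alpha,\hat\tau,\hat\beta$, and we write
\begin{equation}
\HH_L(\alpha,\tau)=\sqrt L\left(\rH\big((\hat\alpha+\alpha)L^{-1},1+(\hat\tau+\tau)L^{-3/2}\big)-L\right)-\hat\beta.
\end{equation}
Let $\TV^{\,r}$ be the total variation distance between the laws of two continuous fields restricted to $[-r,r]^2$. The field $\UT$ has a continuous version by Theorem \ref{thm:rep} below.

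\begin{thm}\label{thm:main}
There are constants $C,L_0$, depending on $f,\hat\alpha,\hat\tau,\hat\beta$, such that the following hold for $L\ge L_0$ and $1\le r\le\epsilon_L^{-2}$.
\begin{enumerate}[(a)]
\item Conditioned on $\HH_L(0,0)\ge0$,
\[
\TV^{\,r}\left(\HH_L,\UT\right)\le C\epsilon_L\sqrt{r+\log L}.
\]
\item For every $\eta\in(0,1]$, conditioned on $\HH_L(0,0)\in(0,\eta)$,
\[
\TV^{\,r}\left(\HH_L-\HH_L(0,0),\UT_0\right)\le C\epsilon_L\sqrt{r+\log L}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{LZ25}, conditioning on $\HH_L(0,0)=0$ means letting $\eta\downarrow0$ at fixed $L$. The bound in (b) is uniform in $\eta$, so it passes to every weak limit point. Theorem \ref{thm:main} thus contains both parts of \cite[Theorem 1.1]{LZ25} and proves \cite[Conjecture 1.11]{LZ25}.
\end{rmk}

\begin{rmk}
Condition \eqref{eq:growth} cannot be weakened. If it fails, then $\rH(x,t)=\infty$ for all $x$ and $1<t\le3$, by Lemma \ref{lm:moments}(b). For centered $f$, the distance tends to zero whenever $r=o(L^{3/2}/\log L)$. In the original coordinates this is the window
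\[
|x|=o(\sqrt L/\log L),\qquad |t-1|=o(1/\log L).
\]
It is optimal up to the logarithm, since $r=L^{3/2}$ reaches the initial time.
\end{rmk}

For general $f$ there is a matching lower bound.

\begin{prop}\label{prop:sharp}
Let $f(1)=1$, $f=-\infty$ elsewhere, and $\hat\alpha=\hat\tau=\hat\beta=0$. There is $c>0$ such that, for large $L$ and $1\le r\le L$, both distances in Theorem \ref{thm:main} are at least $c\sqrt{r/L}$.
\end{prop}

So the general rate is sharp for $\log L\le r\le L$, and sharp up to a factor $\sqrt{\log L}$ for smaller $r$. We do not claim that the rate for centered $f$ is sharp.

Our second result describes the limit. Let $B$ be a two-sided Brownian motion with $B(0)=0$ and $\mathrm{Var}\,B(z)=2|z|$, independent of $\cL$, and let $W(z)=B(z)-2|z|$. For $s\ge0$, put $\fh_s(\cdot,-s)=W$ and
\begin{equation}\label{eq:defQ}
\fh_s(x,\tau)=\sup_{z\in\R}\{W(z)+\cL(z,-s;x,\tau)\}\quad(\tau>-s),\qquad Z_s=\fh_s(0,0),\qquad \frac{\rd\Q_s}{\rd\prob}=\frac{e^{2Z_s}}{\E e^{2Z_s}}.
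\end{equation}

\begin{thm}\label{thm:rep}
For every $s\ge0$ we have $\E e^{2Z_s}=e^{2s/3}$, and the restriction of $\UT_0$ to $\R\times[-s,\infty)$ has the law of $\fh_s-Z_s$ under $\Q_s$.
\end{thm}

The field $\UT$ is recovered by adding an independent exponential random variable of rate $2$; see (K5) in Section \ref{sec:known}.

\subsection{A uniform estimate for the conditioned field}

Theorem \ref{thm:main} follows from an estimate that is uniform in the initial condition and also keeps track of the landscape. We state it in the rescaled coordinates. For $T>1$ and $g:\R\to[-\infty,\infty)$, let
\[
\HH(x,\tau)=\sup_y\{g(y)+\cL(y,-T;x,\tau)\}.
\]
Fix $\kappa\in(0,1]$. We assume that there are $\epsilon\ge\sqrt{(\log T)/T}$, $|\gamma|\le\sqrt T$ and $y_*\in\R$ such that
\begin{equation}\label{eq:hyp}
g(y)+T-\frac{y^2}T\le\gamma-\frac{\kappa\,d(y)^2}T\quad\text{for all }y,\qquad g(y_*)+T-\frac{y_*^2}T\ge\gamma-1,
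\end{equation}
where $d(y)=\max\{|y|-\epsilon T,0\}$. For $r\ge1$ put
\begin{equation}\label{eq:window}
s=2r,\qquad\rho=r+\log T,\qquad\Lambda=[-\sqrt{r\rho},\sqrt{r\rho}]\times[-r,r].
\end{equation}
Let $\cL_s$ be the restriction of $\cL$ to times in $[-s,\infty)$. Let $I$ be either $[0,\infty)$ or $(0,\eta)$ with $0<\eta\le1$. Let $E_I$ be an independent exponential variable of rate $2$, conditioned to lie in $I$. We denote by $\mathcal D$ the total variation distance between the laws of
\[
(\HH|_\Lambda,\cL_s)\ \text{ given }\HH(0,0)\in I\qquad\text{and}\qquad\big((E_I+\fh_s-Z_s)|_\Lambda,\cL_s\big)\ \text{ under }\Q_s.
\]

\begin{prop}\label{prop:main}
There are $c_1\in(0,1)$ and $C,T_0$, depending only on $\kappa$, such that $\mathcal D\le C\epsilon\sqrt\rho$ whenever \eqref{eq:hyp} holds, $T\ge T_0$ and $\epsilon^2\rho\le c_1$.
\end{prop}

\subsection{Strategy and structure of the proofs}

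We cut the evolution at time $-s$ and embed the profile $\cL(0,-T;\cdot,-s)$ in an Airy line ensemble. The conditioning pushes the top curve far above the second on an interval of length of order $T$. On that interval the top curve is essentially a free Brownian bridge, and the profile of $\HH$ differs from it by a constant that is measurable with respect to the exterior. The initial condition then enters only through the two endpoints of the bridge. We locate these using exponential moments, after which the comparison with $\Q_s$ is a Gaussian computation. Monotonicity and log-concavity make the estimates uniform in $\eta$.

Several of these ideas have precedents. Sarkar and Vir\'ag \cite{SV21} studied general initial conditions through last passage percolation in the line ensemble. The use of that representation to prove coalescence under upper tail conditioning comes from \cite{GHZ23}. That $\UT_0(\cdot,0)$ has the law of $W$ was observed by Dauvergne and proved in \cite{LZ25}. We use \cite{LZ25} to identify our limit with $\UT$ and to compute its normalization.

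Section \ref{sec:prelim} collects the inputs. Section \ref{sec:bridge} proves Proposition \ref{prop:main} up to a moment bound. This suffices for Theorem \ref{thm:rep}, which in turn gives the moment bound; both steps are in Section \ref{sec:rep}. Theorem \ref{thm:main} and Proposition \ref{prop:sharp} are proved in Section \ref{sec:main}.

Constants $c,C$ may change from line to line. In Sections \ref{sec:prelim}--\ref{sec:rep} they depend at most on $\kappa$. All Brownian motions and bridges have variance parameter $2$.

\section{The Airy line ensemble and the measure $\Q_s$}\label{sec:prelim}
\subsection{Known results}\label{sec:known}

Write $\cK(y,t_1;x,t_2)=\cL(y,t_1;x,t_2)+(x-y)^2/(t_2-t_1)$.

\medskip\noindent\textbf{(K1)} (\cite{DOV22}, in particular Lemma 10.2 and Corollary 10.7.) The landscape is continuous, is independent over disjoint time intervals, and satisfies
\[
\cL(y,t_1;x,t_3)=\max_z\{\cL(y,t_1;z,t_2)+\cL(z,t_2;x,t_3)\},\qquad t_1<t_2<t_3.
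\]
The law of $\cK$ is invariant under translations and shears of space-time, and under the $1:2:3$ scaling. Both $\cK(y,0;\cdot,1)$ and $\cK(\cdot,0;x,1)$ are stationary Airy$_2$ processes. The maximum of $|\cK|$ on a fixed compact set exceeds $m$ with probability at most $Ce^{-cm^{3/2}}$.

\medskip\noindent\textbf{(K2)} (\cite{PS02,CH14}.) The parabolic Airy line ensemble $\cA_1>\cA_2>\cdots$ is the edge limit of nonintersecting Brownian bridges. The ensemble $\bA_k(x)=\cA_k(x)+x^2$ is stationary and determinantal with the extended Airy kernel. Its top curve is the Airy$_2$ process, which is ergodic. Given the lower curves, and given $\cA_1$ outside an interval, $\cA_1$ on that interval is a Brownian bridge conditioned to stay above $\cA_2$. This conditioned bridge stochastically dominates the free one.

\medskip\noindent\textbf{(K3)} As $a\to\infty$, $\prob(\bA_1(0)>a)\sim e^{-\frac43a^{3/2}}/(16\pi a^{3/2})$; see \cite{BBD08}. Also $\prob(\bA_2(0)<-a)\le e^{-a^2}$ for large $a$. The latter follows from \cite[Theorem 1.4]{CG20}: the number of Airy points in $[-a,\infty)$, whose mean is of order $a^{3/2}$, is less than half its mean with probability at most $\exp(-a^{3-o(1)})$.

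\medskip\noindent\textbf{(K4)} (\cite[Section 8]{DOV22}, \cite[Theorem 1.21 and Definition 1.22]{DV21}.) For $y>0$ and $k\ge2$, let $x_{y,k}=-\sqrt{k/(2y)}$ and
\[
F_{y,k}(z)=\max_{x_{y,k}=z_k\le\cdots\le z_1=z}\ \sum_{i=2}^k\big(\cA_i(z_{i-1})-\cA_i(z_i)\big),\qquad M_{y,k}(x)=\max_{x_{y,k}\le z\le x}\{F_{y,k}(z)-\cA_1(z)\}.
\]
Thus $\cA_1(x)+M_{y,k}(x)$ is the last passage value from $(x_{y,k},k)$ to $(x,1)$. The Airy sheet $\cS(y,x)=\cL(y,0;x,1)$ can be realized as a function of $\cA$ so that $\cS(0,\cdot)=\cA_1$ and, with $\Delta_y(x)=\cS(y,x)-\cA_1(x)$, almost surely
\begin{equation}\label{eq:sheet}
\Delta_y(x)-\Delta_y(x')=\lim_{k\to\infty}\big(M_{y,k}(x)-M_{y,k}(x')\big),\qquad y>0,\ x,x'\in\R.
\end{equation}
The same relation holds between $\cS(-\cdot,-\cdot)$ and $\cA(-\cdot)$. (The relation extends from rational to real arguments by monotonicity and continuity.) In particular, $\Delta_y$ is nondecreasing for $y>0$ and nonincreasing for $y<0$.

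\medskip\noindent\textbf{(K5)} (\cite[Proposition 1.5]{LZ25}.) The variable $\UT(0,0)$ is exponential of rate $2$ and independent of $\UT_0$. The process $\UT_0(\cdot,0)$ has the law of $W$. For all $x,\tau,\beta$,
\[
\prob(\UT(x,\tau)\ge\beta)=e^{\frac23\tau-2\beta}\,\prob(\UT(-x,-\tau)\ge-\beta).
\]

\subsection{Some inequalities}

The log-concavity in the next lemma, and its use for increment bounds, are known \cite{BKM24,Wu24}. We include the short argument.

\begin{lm}\label{lm:lc}
The finite-dimensional distributions of $\cA$ are log-concave. For all $\ell,m>0$, the oscillation of $\bA_k$ on a given interval of length $\ell$ exceeds $m$ with probability at most $Ce^{-cm^2/\ell}$. The same holds for $\cK(\cdot,0;\cdot,t)$ on a given square of side $\ell$, for any $t>0$.
\end{lm}
\begin{proof}
Approximate nonintersecting bridges by separating their endpoints and imposing the order only on a finite grid. Each finite-dimensional marginal of $\cA$ is then an iterated weak limit of affine images of Gaussian vectors conditioned on convex sets, so it is log-concave.

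Conditioning a Gaussian vector on a convex set does not increase the variance of a linear functional \cite{BL76}. Apply this to all exponential tilts. An increment $X$ of one curve between $x$ and $x'$ then satisfies $\E e^{\theta(X-\E X)}\le e^{\theta^2|x-x'|}$ for all $\theta$, and this passes to weak limits. The increments of $\bA_k$ have mean zero, so Dudley's chaining bound gives the claim for $\bA_k$. By (K1), the same increment bound holds for $\cK(\cdot,0;\cdot,t)$ in each variable, and chaining applies again.
\end{proof}

\begin{lm}\label{lm:moments}
\begin{enumerate}[(a)]
\item For $T\ge2$, $1\le t\le T$ and $0\le\lambda\le2$,
\[
\E\exp\Big(2\lambda\max_{|x|,|y|\le T^2}\cK(y,0;x,t)\Big)\le T^Ce^{\frac23\lambda^3t}.
\]
\item For $\ell\ge1$, let $\Xi_\ell=\sup\{|\cK(y,0;x,t)|-|x|-|y|:x,y\in\R,\ \ell\le t\le3\ell\}\ge0$. Then $\E e^{3\Xi_\ell}\le e^{C\ell}$.
\end{enumerate}
\end{lm}
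\begin{proof}
(a) Let $X$ be the maximum of $\cK(\cdot,0;\cdot,1)$ on a unit square. For $a\ge1$, use a grid of mesh $a^{-4}$ and allow an oscillation of $1/a$ in each cell. By Lemma \ref{lm:lc} and (K3),
\[
\prob(X>a)\le Ca^8\big(e^{-ca^2}+\prob(\bA_1(0)>a-1/a)\big)\le Ca^8e^{-\frac43a^{3/2}}.
\]
Hence $\E e^{\theta X}\le C(1+\theta)^Ce^{\theta^3/12}$ for $\theta\ge0$. Take $\theta=2\lambda t^{1/3}$, and sum over at most $CT^4$ squares of side $t^{2/3}$.

(b) The cells $\{y-i\in[0,1],\ x-i-jt\in[0,3],\ t\in[1,3]\}$, $i,j\in\mathbb Z$, cover $\R^2\times[1,3]$. The maximum of $|\cK|$ has the same law on all of them, and $|x|+|y|\ge c(|i|+|j|)-C$ on cell $(i,j)$. A union bound gives $\prob(\Xi_1>m)\le Ce^{-cm^{3/2}}$. By scaling, $\Xi_\ell$ is stochastically dominated by $\ell^{1/3}\Xi_1$, and the claim follows.
\end{proof}

\begin{lm}\label{lm:two}
If $a,b\ge1$ and $|w|\ge\sqrt a+\sqrt b+1$, then
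\[
\prob(\bA_1(0)>a,\ \bA_2(0)>b)+\prob(\bA_1(0)>a,\ \bA_1(w)>b)\le Ce^{-\frac43(a^{3/2}+b^{3/2})}.
\]
\end{lm}
\begin{proof}
Each probability is at most the integral over $(a,\infty)\times(b,\infty)$ of a two-point correlation function. Let $K_{\Ai}(x,x)=\int_0^\infty\Ai(x+\xi)^2\rd\xi$. The first correlation function is at most $K_{\Ai}(x,x)K_{\Ai}(y,y)$. The second equals
\[
K_{\Ai}(x,x)K_{\Ai}(y,y)+\prod_\pm\int_0^\infty e^{-|w|\xi}\Ai(x\pm\xi)\Ai(y\pm\xi)\,\rd\xi.
\]
We have $|\Ai(x)|\le Ce^{\theta^3/3-\theta x}$ for all $x\in\R$ and $\theta\ge0$. Use this with $\theta=\sqrt a$ for the factors containing $x$, and $\theta=\sqrt b$ for those containing $y$. Both functions are then at most $C\exp(\frac23(a^{3/2}+b^{3/2})-2\sqrt a\,x-2\sqrt b\,y)$. Integrating gives the claim.
\end{proof}

\subsection{Some properties of $\Q_s$}

In this subsection $\rho\ge r\ge1$ are arbitrary, and $s,\Lambda$ are defined from them as in \eqref{eq:window}. Let $\Xi$ be the variable $\Xi_r$ for the landscape started at time $-s$. For $(x,\tau)\in\Lambda$ we have $r\le\tau+s\le3r$ and $x^2\le r\rho$. Since $z^2/2-x^2\le(z-x)^2\le2z^2+2x^2$, we get
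\begin{equation}\label{eq:future}
-\Xi-4\rho-\frac{3z^2}r\le\cL(z,-s;x,\tau)\le\Xi+C\rho-2|z|-\frac{z^2}{8r},\qquad z\in\R,\ (x,\tau)\in\Lambda.
\end{equation}
Define $\fh_s^R$, $Z_s^R$ and $\Q_s^R$ as in \eqref{eq:defQ}, with the supremum restricted to $|z|\le R$. The variable $W^*=\sup_z(W(z)-2|z|)$ satisfies $\prob(W^*>m)\le2e^{-4m}$. By \eqref{eq:future} with $\rho=r$, both $|Z_s|$ and $|Z_s^R|$ are at most $W^*+\Xi+Cr$. Hence
\begin{equation}\label{eq:Z}
\E e^{3|Z_s|}+\E e^{3|Z_s^R|}\le e^{Cr}.
\end{equation}
In particular, $\Q_s$ is well defined for $s\ge2$.

\begin{lm}\label{lm:trunc}
Let $R=K\rho$, with $K$ larger than an absolute constant. Then $\E e^{2Z_s^R}\ge\frac12\E e^{2Z_s}$. Moreover, the law of $((\fh_s-Z_s)|_\Lambda,\cL_s)$ under $\Q_s$ and that of $((\fh_s^R-Z_s^R)|_\Lambda,\cL_s)$ under $\Q_s^R$ are within $2e^{-2\rho}$ in total variation.
\end{lm}
\begin{proof}
Let $\mathsf A$ be the event that $\fh_s\ne\fh_s^R$ somewhere on $\Lambda$. Compare $|z|>R$ with $z=0$ in \eqref{eq:future}. On $\mathsf A$ we must have $W^*+2\Xi+C\rho\ge K^2\rho/8$, so $\prob(\mathsf A)\le e^{(C-K^2/8)\rho}$. By \eqref{eq:Z} and the inequalities of H\"older and Jensen, $\Q_s(\mathsf A)\le e^{Cr}\prob(\mathsf A)^{1/3}\le e^{-2\rho}$ for large $K$. Finally $e^{2Z_s^R}\le e^{2Z_s}$, and off $\mathsf A$ both the weights and the fields agree. Both claims follow.
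\end{proof}

\section{Comparison with a Brownian bridge}\label{sec:bridge}

We work under the assumptions of Proposition \ref{prop:main}. They imply $\rho\le T/\log T$ and $\epsilon\le(\log T)^{-1/2}$. Set
\[
t=T-s,\qquad N=\delta T,\qquad R=K\rho,\qquad n=N-R,\qquad q=e^{-\frac43T+2\gamma}.
\]
The constants are chosen in this order: $\delta\le1/100$ small, $K\ge16$ large, a constant $K'$ large, $c_1$ small, and $T_0$ large. In particular $R\le N/2$. Define
\begin{equation}\label{eq:m}
X^0_\pm=W(\pm R)+2R+s-Z_s^R,\qquad\fm=\E_{\Q_s^R}\exp\left(\frac{|X_+^0|+|X_-^0|}{\sqrt R}\right).
\end{equation}
This section proves the following.

\begin{prop}\label{prop:compare}
We have $\mathcal D\le C\fm\,\epsilon\sqrt\rho$.
\end{prop}

Using only the starting point $y_*$, we obtain from (K3) and $|\gamma|\le\sqrt T$ that
\begin{equation}\label{eq:lower}
\prob(\HH(0,0)\ge1)\ge\prob\big(T^{1/3}\bA_1(0)\ge T-\gamma+2\big)\ge cT^{-1}q.
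\end{equation}
We call an event \emph{negligible} if its probability is at most $CT^{-10}q$.

\subsection{Resampling the top curve}

From now on let $\cS(y,z)=\cL(y,-T;z,-s)$ and $\cR(y,z)=\cK(y,-T;z,-s)$. Let $\cA$ be the associated line ensemble from (K4), rescaled by $t^{1/3}$ in height and $t^{2/3}$ in space, and independent of $\cL_s$. Thus $\cA_1=\cS(0,\cdot)$, and we put $\bA_k(x)=\cA_k(x)+x^2/t$. We rescale $F_{y,k}$, $M_{y,k}$ and $\Delta_y$ in the same way. By (K1), for $\tau>-s$,
\begin{equation}\label{eq:Phi}
\HH(x,\tau)=\sup_{y,z}\Phi(y,z;x,\tau),\qquad\Phi(y,z;x,\tau)=g(y)+\Delta_y(z)+\cA_1(z)+\cL(z,-s;x,\tau).
\end{equation}

Let $\cF$ be generated by $\cA_2,\cA_3,\dots$ and by $\cA_1$ outside $(-N,N)$. For $y>0$ and $x\le-N$, the difference $\cR(y,-N)-\cR(y,x)$ is $\cF$-measurable by \eqref{eq:sheet}. Averaging over $x$ and using the ergodicity of $\cR(y,\cdot)$, we see that $\Delta_y(-N)$ is $\cF$-measurable. Likewise, $\Delta_y(N)$ is $\cF$-measurable for $y<0$. Hence so is the finite random variable
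\[
D=\max\Big\{\sup_{0\le y\le N}\big(g(y)+\Delta_y(-N)\big),\ \sup_{-N\le y\le0}\big(g(y)+\Delta_y(N)\big)\Big\}.
\]
Here we used $|y_*|\le N$, which follows from \eqref{eq:hyp}. Define
\[
\hat h=\cA_1+D,\qquad\hH(x,\tau)=\max_{|z|\le R}\{\hat h(z)+\cL(z,-s;x,\tau)\}.
\]
The monotonicity of $\Delta_y$ gives
\begin{equation}\label{eq:below}
\hat h(z)\le\sup_{|y|\le N}\{g(y)+\cS(y,z)\}\quad\text{for }|z|\le N,\qquad\text{and hence}\quad\hH\le\HH.
\end{equation}
Put $u=\hat h(-N)$, $v=\hat h(N)$, $U=u+2N+s$ and $V=v+2N+s$. Consider the $\cF$-measurable events
\[
\sG_0=\Big\{\cA_1(\pm N)\ge0.9T,\ \max_{[-N,N]}\cA_2\le0.5T\Big\},\qquad\sG=\sG_0\cap\{|U|+|V|\le K'\epsilon T\}.
\]

Let $\tP$ be the law obtained by resampling $\cA_1$ on $[-N,N]$ as a free Brownian bridge. Let $\sN=\{\cA_1>\cA_2\text{ on }[-N,N]\}$. By (K2), $\rd\prob/\rd\tP=\mathbf 1_\sN/\tP(\sN\mid\cF)$. On $\sG_0$ we have $\tP(\sN^c\mid\cF)\le e^{-(0.4T)^2/(2N)}\le e^{-2T}$. Therefore, as measures,
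\begin{equation}\label{eq:PP}
\mathbf 1_\sN\tP\le\prob,\qquad\mathbf 1_{\sG_0}\prob\le(1+2e^{-2T})\,\tP.
\end{equation}
In particular, $\cS$ and $\HH$ are defined $\tP$-almost surely on $\sN$. Let
\[
\sE=\{\HH(0,0)\ge-2\},\qquad\sB=\sN^c\cup\{\HH\ne\hH\text{ somewhere on }\Lambda\}.
\]
We need two lemmas, whose proofs are postponed to Sections \ref{sec:coal} and \ref{sec:ends}.

\begin{lm}\label{lm:coal}
We have $\prob(\sE)\le e^{-T}$. On $\sE$, outside a $\prob$-negligible event, $\sG_0\setminus\sB$ occurs and $\HH(0,0)\le T$.
\end{lm}

\begin{lm}\label{lm:ends}
The event $\{\hH(0,0)\ge-2,\ |U|+|V|>K'\epsilon T\}$ is negligible under $\tP$.
\end{lm}

\subsection{Proof of Proposition \ref{prop:compare}}

By the two lemmas, \eqref{eq:below} and \eqref{eq:PP}, for every interval $J\subset[-2,\infty)$ we have
\begin{align}
\prob(\HH(0,0)\in J)&\le(1+2e^{-2T})\,\tP(\hH(0,0)\in J,\ \sG\setminus\sB)+CT^{-10}q,\label{eq:A}\\
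\tP(\hH(0,0)\in J,\ \sG\cap\sB)&\le CT^{-10}q.\label{eq:B}
\end{align}
Consider the finite measures
\begin{align*}
\mu_0&=\tP\big((\hH|_\Lambda,\cL_s)\in\cdot\,,\ \hH(0,0)\in I,\ \sG\setminus\sB\big),\\
\mu_1&=\prob\big((\HH|_\Lambda,\cL_s)\in\cdot\,,\ \HH(0,0)\in I\big),\\
\mu_2&=\tP\big((\hH|_\Lambda,\cL_s)\in\cdot\,,\ \hH(0,0)\in I,\ \sG\big).
\end{align*}

\emph{Step 1: the normalizations of $\mu_1$ and $\mu_2$ are within $CT^{-2}$ in total variation.} Both measures dominate $\mu_0$. So it suffices to show that their total masses satisfy
\begin{equation}\label{eq:mass}
|\mu_1|,\ |\mu_2|\le(1+CT^{-2})|\mu_0|.
\end{equation}
For $I=[0,\infty)$ this follows from \eqref{eq:lower}, \eqref{eq:A} and \eqref{eq:B}. For $I=(0,\eta)$ we need versions of these bounds for densities.

Let $\phi$ equal $1$ on $[-R,R]$, vanish outside $(-N,N)$, and be linear in between. Under $\tP$, let $\mathsf b$ be $\cA_1$ minus its linear interpolation on $[-N,N]$, and let $\zeta=(\mathsf b(-R)+\mathsf b(R))/2$. Then $\mathrm{Cov}(\mathsf b(z),\zeta)=n\phi(z)$. So $\zeta$ is centered Gaussian with variance $n$, and is independent of $\cF'=\sigma(\cF,\cL_s,\cA_1-\zeta\phi)$. The field $\hH-\zeta$ is $\cF'$-measurable. Write $\hH(0,0)=m+\zeta$.

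We claim that, given $\cF'$, the indicator of $\sB$ is nonincreasing in $\zeta$, apart from a null set of values. Increasing $\zeta$ preserves $\sN$. For $y>0$, it does not increase $M_{y,k}(z)$, and it leaves $M_{y,k}(-N)$ and $\Delta_y(-N)$ unchanged. By \eqref{eq:sheet} it does not increase $\Delta_y(z)$, and the same holds for $y<0$ by reflection. It does not increase $\cA_1-\zeta$ either, since $\phi\le1$. By \eqref{eq:Phi}, the nonnegative field $\HH-\hH$ is therefore nonincreasing in $\zeta$ on $\sN$. This proves the claim.

Let $\chi$ be the density of $\zeta$. For $\beta,\beta'\in[-1,1]$ with $|\beta-\beta'|\le T^{-3}$,
\begin{equation}\label{eq:chi}
\chi(\beta-m)\le(1+CT^{-2})\chi(\beta'-m)+e^{-T^2},
\end{equation}
as one sees by treating $|m|\le T^2$ and $|m|>T^2$ separately. Let $\hat p(\beta)=\tE[\mathbf 1_\sG\,\chi(\beta-m)]$ be the density of $\hH(0,0)$ on $\sG$ under $\tP$, and let $\hat p_\sB$ be its density on $\sG\cap\sB$. Average \eqref{eq:chi} over $\beta'\in J_\beta=[\beta-T^{-3},\beta]$, and use the claim and \eqref{eq:B}. For almost every $\beta\in[0,1]$ this gives
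\begin{equation}\label{eq:pB}
\hat p_\sB(\beta)\le2T^3\,\tP(\hH(0,0)\in J_\beta,\ \sG\cap\sB)+e^{-T^2}\le CT^{-7}q.
\end{equation}

Next, $F(\beta)=\prob(\HH(0,0)\le\beta)$ is a decreasing limit of probabilities of the form
\[
\prob\big(\cL(y_i,-T;0,0)\le\beta-g(y_i),\ 1\le i\le k\big),
\]
so it is log-concave by Lemma \ref{lm:lc}. Since $F(-2)\ge1-e^{-T}$, the variable $\HH(0,0)$ has a density $p$ on $(-2,\infty)$, and $p/F$ is nonincreasing. Thus $p(\beta)\le(1+2e^{-T})p(\beta')$ for $-2<\beta'\le\beta$. For $\beta\in[0,1]$ we conclude that
\begin{align*}
p(\beta)&\le(1+2e^{-T})T^3\,\prob(\HH(0,0)\in J_\beta)\le(1+CT^{-2})\hat p(\beta)+CT^{-7}q,\\
p(\beta)&\ge(2T)^{-1}\prob(1\le\HH(0,0)\le T)\ge cT^{-2}q.
\end{align*}
The first line uses \eqref{eq:A} and \eqref{eq:chi}. The second uses \eqref{eq:lower} and Lemma \ref{lm:coal}. Hence $\hat p\ge cT^{-2}q$ on $[0,1]$. By \eqref{eq:pB}, both $p$ and $\hat p$ are at most $(1+CT^{-2})(\hat p-\hat p_\sB)$ almost everywhere there. Integrating over $I$ proves \eqref{eq:mass}.

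\medskip
\emph{Step 2: the Gaussian computation.} Work under $\tP$, given $\cF$, on the event $\sG$. Let $w=\hat h-\hat h(0)$ on $[-R,R]$. With respect to the product of Lebesgue measure and the law of $B$, the pair $(\hat h(0),w)$ has density proportional to
\[
\exp\left(-\frac{(\hat h(-R)-u)^2+(\hat h(R)-v)^2}{4n}\right).
\]
On $[-R,R]$, the law of $B$ has density $e^{w(R)+w(-R)+2R}$ with respect to the law of $W$. We therefore regard $\fh_s^R$, $Z_s^R$ and $X^0_\pm$ as functions of $(w,\cL_s)$. Change variables from $\hat h(0)$ to $\beta=\hH(0,0)=\hat h(0)+Z_s^R$, and put $X_\pm=\beta+X^0_\pm$. Then
\[
\hH=\beta+\fh_s^R-Z_s^R,\qquad\hat h(-R)-u=X_--U+2n,\qquad\hat h(R)-v=X_+-V+2n.
\]
Expand the squares. With respect to Lebesgue measure times the law of $(W,\cL_s)$, the triple $(\beta,w,\cL_s)$ has density proportional to
\[
e^{-2\beta}\,e^{2Z_s^R}\,e^\Gamma,\qquad\Gamma=\frac{UX_-+VX_+}{2n}-\frac{X_-^2+X_+^2}{4n}.
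\]
So, given also $\beta\in I$, its law is the tilt by $e^\Gamma$ of the product measure $\Pi=\mathrm{Law}(E_I)\otimes\Q_s^R$. The total variation distance between this tilt and $\Pi$ is at most $\E_\Pi|e^\Gamma-1|$.

Let $X=|X_-|+|X_+|$ and $\theta=K'\epsilon/\delta$. On $\sG$ we have $\Gamma\le\theta X$ and $|\Gamma|\le\theta X+X^2/n$. Also $\theta\sqrt R\le1/2$ if $c_1$ is small. Hence
\[
|e^\Gamma-1|\le\Big(\theta X+\frac{X^2}n\Big)e^{\theta X}\le C\Big(\theta\sqrt R+\frac Rn\Big)e^{X/\sqrt R}\le C\epsilon\sqrt\rho\;e^{X/\sqrt R},
\]
where we used $\rho/T\le\epsilon^2\rho\le\epsilon\sqrt\rho$. Since $R\ge16$, we have $\E_\Pi e^{X/\sqrt R}\le C\fm$.

The normalization of $\mu_2$ is a mixture of these conditional laws. It is therefore within $C\fm\epsilon\sqrt\rho$ of the law of $((E_I+\fh_s^R-Z_s^R)|_\Lambda,\cL_s)$ under $\Pi$. Step 1 and Lemma \ref{lm:trunc} add at most $CT^{-2}$. As $\fm\ge1$, the proposition follows.\qed

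\subsection{Proof of Lemma \ref{lm:coal}}\label{sec:coal}

\emph{Localization.} We have $(z-y)^2/t\ge(y^2-2|y||z|)/T$ and $|y|\le\epsilon T+d(y)$. So \eqref{eq:hyp} gives
\begin{equation}\label{eq:psi}
g(y)+\cS(y,z)\le\psi(z)+\cR(y,z)-\frac{\kappa\,d(y)^2}{2T},\qquad\psi(z)=\gamma-T+2\epsilon|z|+\frac{2z^2}{\kappa T}.
\end{equation}
Combine this with \eqref{eq:future} and $r=o(T)$. For $(x,\tau)\in\Lambda$,
\begin{equation}\label{eq:Phibound}
\Phi(y,z;x,\tau)\le\gamma-T+\cR(y,z)+\Xi+C\rho-\frac{z^2}{10r}-\frac{\kappa\,d(y)^2}{2T}.
\end{equation}
Let $\Xi'$ be the variable $\Xi_t$ for the landscape started at time $-T$. Outside an event of probability $e^{-T^2}$ we have $\Xi,\Xi'\le T^2$. Then $\cR(y,z)\le T^2+|y|+|z|$, and \eqref{eq:Phibound} shows that $\Phi\le-T^2$ whenever $\max\{|y|,|z|\}>T^2$.

Let $\cR^*=\max_{|y|,|z|\le T^2}\cR(y,z)$ and $Y=\gamma-T+\cR^*$. The variable $Y$ is independent of $\Xi$, and $\E e^{2Y}\le T^Cq$ by Lemma \ref{lm:moments}(a). On what remains of $\sE$ we have $Y+\Xi\ge-C\rho$. Markov's inequality gives $\prob(\sE)\le e^{-T^2}+T^Cqe^{C\rho}\le e^{-T}$. It also gives
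\[
\prob(Y+\Xi\ge-C\rho,\ \Xi>K_1\rho)\le e^{(2C-K_1)\rho}\,\E e^{2Y}\,\E e^{3\Xi},\qquad\prob(Y>K_1\rho)\le e^{-2K_1\rho}\,\E e^{2Y}.
\]
Since $\rho\ge\log T$, both events are negligible for a large constant $K_1$. So we may assume $Y,\Xi\le K_1\rho$. In particular $\HH(0,0)\le C\rho\le T$.

Choose $(y_0,z_0)$ with $\Phi(y_0,z_0;0,0)\ge-3$. By \eqref{eq:Phibound},
\begin{equation}\label{eq:high}
z_0^2\le Cr\rho,\qquad|y_0|\le N,\qquad\cR(y_0,z_0)\ge0.99T.
\end{equation}
By \eqref{eq:future}, $|\cL(z_0,-s;\cdot,\cdot)|\le C\rho$ on $\Lambda$. Hence $\HH\ge-C\rho$ on $\Lambda$. The constants so far do not depend on $K$. Comparing with \eqref{eq:Phibound}, we see that for large $K$ the supremum in \eqref{eq:Phi} may be restricted to $|y|\le N$ and $|z|\le R$, simultaneously for all $(x,\tau)\in\Lambda$.

\medskip
\emph{Coalescence.} We discard three more events.
\begin{enumerate}[(i)]
\item The oscillation of $\bA_2$ on $[-N,N]$, or that of $\cR$ on one of the squares $[-N,N]\times[w-N,w+N]$ with $w\in\{0,\pm2T\}$, exceeds $0.01T$. By Lemma \ref{lm:lc}, this has probability at most $Ce^{-cT/\delta}\le e^{-2T}$ for small $\delta$.
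\item $\bA_1(0)>0.9T$, and one of $\bA_2(0)$, $\bA_1(2T)$, $\bA_1(-2T)$ exceeds $0.4T$. Lemma \ref{lm:two} applies after rescaling, because $\sqrt{0.9}+\sqrt{0.4}<2$. The probability is at most $Ce^{-1.47T}$.
\item One of $\bA_2(\pm2T)$ is less than $-0.01T$. By (K3), this has probability at most $2e^{-cT^{4/3}}$.
\end{enumerate}
All three are negligible, since $q=e^{-\frac43T+O(\sqrt T)}$. Outside them, \eqref{eq:high} gives $\bA_1\ge0.98T$ and $\bA_2\le0.41T$ on $[-N,N]$. So $\sG_0$ occurs. Also $(\cA_1-\cA_2)(\pm2T)\le0.41T$, and therefore
\begin{equation}\label{eq:gap}
(\cA_1-\cA_2)(z)-(\cA_1-\cA_2)(\pm2T)\ge0.16T,\qquad|z|\le N.
\end{equation}

Let $0<y\le N$. Since $\Delta_y(x)=\cR(y,x)-\cR(0,x)+(2xy-y^2)/t$, we have
\begin{equation}\label{eq:small}
\Delta_y(2T)-\Delta_y(-N)\le0.02T+5\delta T\le0.07T.
\end{equation}
Suppose that $M_{y,k}(N)>M_{y,k}(-N)$. Then $F_{y,k}(z)-\cA_1(z)>M_{y,k}(-N)$ for some $z\in[-N,N]$. A path ending at $z$ on the second curve can be continued along that curve to $2T$. Hence, by \eqref{eq:gap},
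\[
M_{y,k}(2T)\ge F_{y,k}(z)+\cA_2(2T)-\cA_2(z)-\cA_1(2T)\ge M_{y,k}(-N)+0.16T.
\]
For large $k$ this contradicts \eqref{eq:sheet} and \eqref{eq:small}. So $\Delta_y$ is constant on $[-N,N]$. By reflection, the same holds for $-N\le y<0$. Together with the localization, this gives $\HH=\hH$ on $\Lambda$.\qed

\subsection{Proof of Lemma \ref{lm:ends}}\label{sec:ends}

We first extract the Laplace transform of $(u,v)$ from one-point bounds. Let $a=1+\xi_1$ and $b=1+\xi_2$, with $|\xi_1|,|\xi_2|\le\xi\le1/2$. Put $\lambda=(a+b)/2$ and $z=N(b-a)/(a+b)$. Under $\tP$, given $\cF$, the variable $2\lambda\hat h(z)$ is Gaussian with mean $au+bv$ and variance $4abN$. By the stochastic domination in (K2), \eqref{eq:below}, \eqref{eq:psi} and Lemma \ref{lm:moments}(a),
\[
\E e^{au+bv+2abN}=\tE e^{2\lambda\hat h(z)}\le\E e^{2\lambda\hat h(z)}\le e^{2\lambda\psi(z)}\,\E e^{2\lambda\cR^*}\le T^Ce^{\frac23\lambda^3t+2\lambda\psi(z)}.
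\]
Since $|z|\le2N\xi$ and $|\gamma|\le\epsilon T$,
\[
\tfrac23\lambda^3t+2\lambda\psi(z)-2abN=\log q-\tfrac23s-2N-(\xi_1+\xi_2)(2N+s)+O(\epsilon T\xi+T\xi^2).
\]
Put $\Theta=e^{u+v+2N+\frac23s}$ and $S=|U|+|V|$. Summing over $\xi_1,\xi_2\in\{\pm\xi\}$ gives
\[
\E[\Theta e^{\xi S}]\le T^Cq\,e^{C_1(\epsilon T\xi+T\xi^2)}
\]
for some $C_1\ge1$. Let $\omega(\ell)=\min\{\ell^2/T,\ell\}$ and $K'\ge4C_1$. For $\ell\ge K'\epsilon T$, the choice $\xi=\min\{\ell/T,1\}/(4C_1)$ yields
\begin{equation}\label{eq:chernoff}
\E[\Theta;\,S\ge\ell]\le T^Cq\,e^{-\omega(\ell)/(8C_1)}.
\end{equation}

Under $\tP$ we have $\hat h(z)=\frac{u+v}2+\nu z+\mathsf b(z)$, where $\nu=(V-U)/(2N)$. Hence
\[
2\hH(0,0)\le u+v+2\max_{|z|\le R}\Big(\nu z-\frac{z^2}s\Big)+2\max\mathsf b+2\max_{|z|\le R}\cK(z,-s;0,0).
\]
The term containing $\nu$ is at most $\min\{\nu^2s/2,\,2|\nu|R\}\le C(\rho/T)\,\omega(S)$. The last two terms are independent of each other and of $\cF$. From $\tP(\max\mathsf b>\ell)=e^{-\ell^2/(2N)}$ we get $\tE e^{2\max\mathsf b}\le T^Ce^{2N}$. Lemma \ref{lm:moments}(a) controls the last term. Therefore
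\[
\tE\big[e^{2\hH(0,0)}\mid\cF\big]\le T^C\,\Theta\,e^{C(\rho/T)\omega(S)}.
\]
Split the range of $S$ into unit intervals, and use \eqref{eq:chernoff} and $\rho/T\le1/\log T$. This gives
\[
\tE\big[e^{2\hH(0,0)};\,S>K'\epsilon T\big]\le T^Cq\,e^{-c\,\omega(K'\epsilon T)}\le T^{C-cK'^2}q,
\]
with $c,C$ independent of $K'$. The last step uses $K'\epsilon\le1$ and $\epsilon^2T\ge\log T$. Take $K'$ large and apply Markov's inequality.\qed

\section{Proof of Theorem \ref{thm:rep} and Proposition \ref{prop:main}}\label{sec:rep}
\subsection{Proof of Theorem \ref{thm:rep}}

Take $g(0)=-T$ and $g=-\infty$ elsewhere. This is the rescaled narrow wedge with $T=L^{3/2}$. It satisfies \eqref{eq:hyp} with $\kappa=1$, $\gamma=0$ and $\epsilon=\sqrt{(\log T)/T}$.

Fix $r\ge1$ and let $T\to\infty$. We have $|X^0_\pm|\le|B(\pm R)|+s+|Z_s^R|$, so $\fm$ stays bounded by \eqref{eq:Z} and H\"older's inequality. Proposition \ref{prop:compare} gives $\mathcal D\to0$, while $\Lambda$ increases to $\R\times[-r,r]$. Comparing with \cite[Theorem 1.1(a)]{LZ25}, we find that for every $s\ge2$,
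\begin{equation}\label{eq:strip}
\fh_s-Z_s\text{ under }\Q_s\text{ has the law of }\UT_0\text{ on }\R\times[-s/2,s/2].
\end{equation}
In particular, by (K5), $\fh_s(\cdot,0)-Z_s$ under $\Q_s$ has the law of $W$.

Now let $s\ge0$ be arbitrary, and let $s'\ge s+2$. Put $W'=\fh_{s'}(\cdot,-s)-\fh_{s'}(0,-s)$. Let $\fh_s'$ and $Z_s'$ be defined by \eqref{eq:defQ} with $W'$ in place of $W$. By (K1),
\[
\fh_{s'}-Z_{s'}=\fh_s'-Z_s'\quad\text{on }\R\times[-s,\infty),\qquad e^{2Z_{s'}}=e^{2\fh_{s'}(0,-s)}\,e^{2Z_s'}.
\]
Tilt $\prob$ by the first factor only. Then $\cL_s$ keeps its law and remains independent of $W'$. By the previous paragraph, applied to the time length $s'-s$, the process $W'$ acquires the law of $W$. Now tilt by the second factor. It follows that $\E e^{2Z_s}<\infty$, and that $(W',\cL_s)$ under $\Q_{s'}$ has the law of $(W,\cL_s)$ under $\Q_s$. Applying \eqref{eq:strip} with $s'$ arbitrarily large proves the representation.

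It remains to compute the normalization. By (K5),
\[
\E\min\big\{e^{2\beta},e^{2\UT_0(x,s)}\big\}=e^{2\beta}\,\prob(\UT(x,s)\ge\beta)=e^{2s/3}\,\prob(\UT(-x,-s)\ge-\beta).
\]
Letting $\beta\to\infty$ gives $\E e^{2\UT_0(x,s)}=e^{2s/3}$. Since $\Q_0=\prob$, the representation and time translation show that $\UT_0(x,s)$ has the law of $\fh_s(x,0)$ under $\prob$. Hence
\begin{equation}\label{eq:identity}
\E e^{2\fh_s(x,0)}=e^{2s/3},\qquad x\in\R,\ s\ge0.
\end{equation}
The case $x=0$ completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:main}}

By Proposition \ref{prop:compare}, it suffices to show that $\fm\le C$ uniformly in $r$. As a process in $z$, $\cL(z,-s;0,0)+2\nu z$ has the law of $\cL(z,-s;\nu s,0)+\nu^2s$. So \eqref{eq:identity} and scaling give, for $\lambda>0$ and $\nu\in\R$,
\begin{equation}\label{eq:rains}
\E\exp\Big(2\lambda\sup_z\{B(z)-2\lambda|z|+2\nu z+\cL(z,-s;0,0)\}\Big)=e^{\frac23\lambda^3s+2\lambda\nu^2s}.
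\end{equation}
This is the counterpart, for the directed landscape, of the last passage identity of Rains \cite{Ra00} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20}.

Let $|\xi|\le1/2$. Tilting by $e^{\xi B(R)-\xi^2R}$ adds a drift $2\xi$ on $[0,R]$. On $[-R,R]$, it turns $W$ into the initial condition in \eqref{eq:rains} with $\lambda=1-\xi/2$ and $\nu=\xi/2$. Removing the restriction $|z|\le R$ can only increase the supremum. Thus
\[
\E e^{2Z_s^R+\xi X_+^0}=e^{\xi s}\,\E\big[e^{\xi B(R)}e^{(2-\xi)Z_s^R}\big]\le e^{\xi s+\xi^2R+\frac23\lambda^3s+2\lambda\nu^2s}=e^{\frac23s+\xi^2(R+s)-\frac13\xi^3s}.
\]
The same bound holds for $X^0_-$ by reflection. By Lemma \ref{lm:trunc}, $\E e^{2Z_s^R}\ge\frac12e^{2s/3}$. Taking $\xi=\pm2/\sqrt R$ and using $s\le R$, we obtain $\E_{\Q_s^R}e^{2|X_\pm^0|/\sqrt R}\le C$. The Cauchy--Schwarz inequality gives $\fm\le C$.\qed

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:sharp}}\label{sec:main}
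\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:growth} and upper semicontinuity, $f(y)-y^2$ attains a finite maximum $\sigma$. Moreover, there are $c_0\in(0,1]$ and $A\ge0$ such that
\begin{equation}\label{eq:f}
f(y)-y^2\le\sigma-c_0\max\{|y|-A,0\}^2,\qquad y\in\R.
\end{equation}
If $f$ is centered we take $A=0$. By scaling and translation, $\HH_L$ has the law of $\HH$ with
\[
T=L^{3/2}+\hat\tau,\qquad g(y)=\sqrt L\,f(y')-L^{3/2}-\hat\beta,\qquad y'=\frac{y+\hat\alpha}L.
\]
For large $L$,
\[
g(y)+T-\frac{y^2}T=\sqrt L\,\big(f(y')-y'^2\big)+\hat\tau-\hat\beta+e(y),\qquad|e(y)|=\left|\frac{(y+\hat\alpha)^2}{L^{3/2}}-\frac{y^2}T\right|\le\frac14+\frac{Cy^2}{T^2}.
\]
Take
\[
\epsilon=2AL^{-1/2}+\sqrt{(\log T)/T},\qquad\gamma=\sigma\sqrt L+\hat\tau-\hat\beta+\tfrac12,\qquad\kappa=c_0/2.
\]
For large $L$ we have $|\gamma|\le\sqrt T$ and $\epsilon T\ge AL+|\hat\alpha|$. Also $y^2/T^2\le2\epsilon^2+2d(y)^2/T^2$. So \eqref{eq:f} gives the first inequality of \eqref{eq:hyp}. The second holds when $y'$ maximizes $f(y')-y'^2$, since then $y=O(L)=o(T)$.

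Finally, $\epsilon\le C\epsilon_L$ and $[-r,r]^2\subset\Lambda$. If $\epsilon^2\rho>c_1$, the claimed bounds are trivial for large $C$. Otherwise, apply Proposition \ref{prop:main}, Theorem \ref{thm:rep} and (K5). The choice $I=[0,\infty)$ gives (a). The choice $I=(0,\eta)$ gives (b), after subtracting from each field its value at the origin.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

By (K1), $\rH(x,1)=1+\cL(1,0;x,1)$ has the law of $\cL(0,0;x,1)+2x$, as a process in $x$. So $\HH_L(\alpha,0)$ has the law of the rescaled narrow-wedge profile plus $2\alpha L^{-1/2}$. This shift does not affect the conditioning at $\alpha=0$.

Apply Theorem \ref{thm:main} to the narrow wedge, which is centered. Under either conditioning, the law of $\HH_L(r,0)-\HH_L(0,0)$ is within
\[
CL^{-3/4}\sqrt{(r+\log L)\log L}=o\big(\sqrt{r/L}\big)
\]
of the Gaussian law with mean $-2r+2rL^{-1/2}$ and variance $2r$, uniformly in $1\le r\le L$. On the other hand, $\UT_0(r,0)$ is Gaussian with mean $-2r$ and variance $2r$. For $r\le L$, these two Gaussian laws are at total variation distance at least $c\sqrt{r/L}$.\qed

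\end{document}
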